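# Lambek Grammars with Type Variables Generate All Recursively Enumerable Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Categorial grammars often assign to a word a type scheme, such as $(X\backslash X)/X$, whose variables may be replaced by arbitrary types. We prove that Lambek grammars with type variables generate exactly the recursively enumerable languages without the empty word. Consequently, it is undecidable whether a Lambek sequent has a derivable substitution instance, and so is admissibility of rules with parameters. These results hold already for the calculus with one division, where derivability is decidable in polynomial time. They also hold with both divisions, product and unit, and for cyclic multiplicative linear logic. Earlier undecidability proofs for polymorphic Lambek calculi instantiate variables by quantified types. Ours uses no quantifiers, additives or modalities.

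## 1 Introduction

The Lambek calculus $\mathrm L$ [12] is a logic of syntactic types built by a product and two divisions. Its complexity and expressive power are well understood. Derivability is NP-complete [17], and it is polynomial for the fragment $\mathrm L(/)$ with one division [21]. Lambek grammars generate exactly the context-free languages without the empty word [15].

Lexicons for natural languages, however, also contain type schemes. The word *and* joins two expressions of any common type, so it receives $(X\backslash X)/X$, where $X$ ranges over types. Parsing then leads to the *substitution problem*: can the variables of a given sequent be replaced by types so that the sequent becomes derivable? In other terminology, this is unification with parameters. Cut elimination does not decide it, because it gives no bound on the substituted types.

Variable polymorphism of this kind was discussed by van Benthem [1]. Emms [5] named the lack of a decision procedure as a major problem for polymorphic Lambek grammars and gave a procedure for a subclass. He also showed that such grammars go beyond context-free languages [6]. Pentus [16] solved the special case $A\to X$, $B\to X$.

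Two negative results are close to the problem. First, the second-order Lambek calculus is undecidable, as shown by Emms [7] and Kanovich [11]. Their proofs depend on substituting quantified formulae for variables; Kanovich uses a formula that reproduces itself in this way. Second, polymorphic grammars without hypothetical reasoning are undecidable in general (see [4]). There types are matched syntactically, whereas in $\mathrm L$ they are compared by derivability. To the best of our knowledge, the substitution problem for $\mathrm L$ itself has remained open. We prove the following.

1. *Lambek grammars with type variables generate exactly the recursively enumerable languages without the empty word (Theorem 16).* One division suffices. If the distinguished type is required to be primitive, a single polymorphic lexical entry still gives an undecidable language (Corollary 17).
2. *The substitution problem is $\Sigma^0_1$-complete, and admissibility of rules with parameters is $\Pi^0_1$-complete (Corollary 18).* Undecidability of unification is known for some modal logics [22, 14], but those logics contain the Boolean connectives. Here there is a single connective.

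The proof has parallels with Pshenitsyn's work on grammars over first-order linear logic [19]. He cuts a linear-time computation into pieces of bounded size and places one piece at each position of the input. He also joins independent derivations over the same positions into one sequent and recovers them by a splitting lemma, a step we adapt in Section 4. Moot [13] has since obtained lower bounds of this kind for other type-logical grammars. By Pentus's theorem, such encodings cannot work for ordinary Lambek grammars. We show that an analogous one works with type variables. The positions are now created by a substitution, so the input no longer bounds the length of the computation.

The main difficulty is that a substitution may use arbitrary types, including the primitive types of the encoding. In particular, a splitting lemma based on disjoint vocabularies, as in [19], is unavailable. We construct one algebraic model in which *every* type denotes a finitely supported row of cells together with an integer shift. Two sequents force such a row to be constant. The subword order on cells then forces a choice at each position, because it is not a lattice order. The use of non-lattice orders to encode choice goes back to Pratt and Tiuryn [18]. For other encodings in the subword order, see [9].

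## 2 Preliminaries

Section 2.1 fixes the model of computation, and Section 2.2 fixes the calculi.

### 2.1 Word Systems

We write $u\sqsubseteq v$, and call $u$ a *subword* of $v$, if $u$ is obtained from $v$ by deleting letters. The empty word is $\varepsilon$.

**Definition 1.** A *word system* over $\Omega=\{1,\dots,m\}$ consists of finitely many unknowns $X$, each with a domain $D_X\subseteq\Omega$, and finitely many conditions of two forms:

- (a) $Z=I_1\dots I_r$, where $Z$ is an unknown and each $I_j$ is an unknown or a letter;
- (b) $Y=h(X)$, where $h\colon D_X\to D_Y$ is applied letter by letter and every element of $D_X$ is smaller than every element of $D_Y$.

A *solution* assigns to each unknown $X$ a word in $D_X^*$ so that all conditions hold.

**Proposition 2.** *For each recursively enumerable $\mathcal L\subseteq\Sigma^+$ there is a word system over some $\Omega\supseteq\Sigma$, with an unknown $U$ of domain $\Sigma$, such that a word $w\in\Sigma^+$ belongs to $\mathcal L$ if and only if some solution has $U=w$.*

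Undecidable extensions of word equations are classical (cf. [3]). We prove the form needed here in Appendix A.1.

### 2.2 Multiplicative Calculi

Primitive types are divided into *constants* and *variables*. The inference rules treat them alike. The calculus $\mathrm L(/)$ has the axioms $A\to A$ and the following rules, in which all antecedents are nonempty:
$$
\frac{\Pi\to B\qquad \Gamma,A,\Delta\to C}{\Gamma,A/B,\Pi,\Delta\to C}
\qquad\qquad
\frac{\Gamma,B\to A}{\Gamma\to A/B}
$$
Cut is admissible. For $\Pi=B_1,\dots,B_n$ we write $A/\Pi$ for $(\dots(A/B_n)/\dots)/B_1$, which is $A$ if $n=0$. We use two standard facts without mention.

- For nonempty $\Gamma$, the sequent $\Gamma\to A/\Pi$ is derivable if and only if $\Gamma,\Pi\to A$ is.
- If all $\Delta_i\to B_i$ are derivable, then so is $A/\Pi,\Delta_1,\dots,\Delta_n\to A$.

By a *multiplicative calculus* we mean any of the following:

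- the Lambek calculus with $/$, and possibly with $\backslash$ or $\cdot$, with or without the restriction to nonempty antecedents;
- the unrestricted versions extended by the unit;
- Yetter's cyclic multiplicative linear logic [23], where $A/B$ means $(B\otimes A^\perp)^\perp$ and $A_1,\dots,A_n\to B$ means $\vdash A_n^\perp,\dots,A_1^\perp,B$.

Each of them is decidable and derives all sequents derivable in $\mathrm L(/)$.

**Definition 3.** A *Girard monoid* is a monoid with a partial order and an order-reversing involution $x\mapsto x^\perp$ such that
$$xy\le z^\perp\iff yz\le x^\perp. \tag{1}$$
In this paper we also require $1^\perp=1$.

Put $z/y=(yz^\perp)^\perp$ and $x\backslash z=(z^\perp x)^\perp$. By (1), the conditions $xy\le z$, $x\le z/y$ and $y\le x\backslash z$ are equivalent. In particular,
$$x/1=x,\qquad 1/x=x^\perp,\qquad xy\le1\iff x\le y^\perp\iff yx\le 1. \tag{2}$$

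A valuation of the primitive types extends to all types. A sequent $A_1,\dots,A_n\to B$ *holds* if the values satisfy $A_1\cdots A_n\le B$. We often write a type for its value, and a sequence of types for the product of their values. By the usual induction on derivations, every sequent derivable in a multiplicative calculus holds under every valuation in a Girard monoid.

## 3 Polymorphic Lambek Grammars

Let $\mathcal C$ be a multiplicative calculus. A *substitution* replaces variables by arbitrary types of $\mathcal C$ and leaves constants unchanged.

**Definition 4.** A *polymorphic $\mathcal C$ grammar* is a triple $\langle\Sigma,S,\triangleright\rangle$, where $\Sigma$ is a finite alphabet, $S$ is a type, and $\triangleright$ is a finite relation between letters and types. It generates a nonempty word $x_1\dots x_k$ if there are types $A_i$ with $x_i\triangleright A_i$ and substitutions $\sigma_0,\dots,\sigma_k$ such that $A_1\sigma_1,\dots,A_k\sigma_k\to S\sigma_0$ is derivable in $\mathcal C$.

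**Example 5.** The sentence *John sings and dances* yields the sequent $np,\ np\backslash s,\ (X\backslash X)/X,\ np\backslash s\to s$. It becomes derivable when $X$ is replaced by $np\backslash s$.

In the rest of this section we translate a word system over $\Omega=\{1,\dots,m\}$ into a finite set of sequents of $\mathrm L(/)$.

### 3.1 A Model with Positions

Let $\Theta=\{a_0,\dots,a_m,b,d\}$. Order $\Theta^*$ by putting $u\le v$ if $v\sqsubseteq u$, so that $\varepsilon$ is the greatest element. Let $v/u$ be what remains of $v$ after removing its longest suffix that is a subword of $u$. Define $u\backslash v$ in the same way with prefixes. Greedy matching shows that
$$uu'\le v\iff u\le v/u'\iff u'\le u\backslash v. \tag{3}$$
This residuation is well known (cf. [2]). We add an involution by the rotation construction of [10, 8], and then adjoin a new unit.

**Definition 6.** The set $K$ consists of the words $u\in\Theta^*$, the *negated words* $u^\perp$, and one further element $1$. We put $(u^\perp)^\perp=u$ and $1^\perp=1$.

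Words are ordered as above, and $u^\perp\le v^\perp$ if $v\le u$. Every negated word is below every word. Finally, $\varepsilon^\perp<1<\varepsilon$, and $1$ is comparable with no other element.

The element $1$ is neutral, words are multiplied by concatenation, and
$$u\cdot v^\perp=(v/u)^\perp,\qquad v^\perp\cdot u=(u\backslash v)^\perp,\qquad u^\perp\cdot v^\perp=\varepsilon^\perp .$$

Quotients of words in $K$ agree with those in $\Theta^*$. The following properties are also immediate.

- **(K1)** A product equals $1$ only if all its factors do. A product with a negated factor is negated.
- **(K2)** The elements above a word $u$ are the subwords of $u$. The elements above $1$ are $1$ and $\varepsilon$.

**Definition 7.** The set $W$ consists of the pairs $(f,n)$, where $n\in\mathbb Z$ is the *degree* and $f\colon\mathbb Z\to K$ equals $1$ at all but finitely many *positions*. Put
$$(f,n)(g,k)=\big(i\mapsto f(i)\,g(i-n),\ n+k\big),\qquad (f,n)^\perp=\big(i\mapsto f(i+n)^\perp,\ -n\big).$$
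Let $(f,n)\le(g,k)$ if $n=k$ and $f(i)\le g(i)$ for all $i$.

Thus $W$ is the restricted wreath product of $K$ and $\mathbb Z$.

**Proposition 8.** *$K$ and $W$ are Girard monoids.*

The verification is in Appendix A.2. Since the order is pointwise, quotients in $W$ are given by
$$(f,n)/(g,k)=\big(i\mapsto f(i)/g(i-n+k),\ n-k\big). \tag{4}$$

Our constants are $c$, $p$, $t$ and the letters of $\Theta$. Let $\delta_jx$ be the function equal to $x$ at position $j$ and to $1$ elsewhere. A valuation in $W$ is *standard* if
$$c\mapsto(\delta_01,0),\quad t\mapsto(\delta_01,1),\quad p\mapsto(\delta_0\varepsilon,0),\quad d\mapsto(\delta_{-1}d,0),$$
and $x\mapsto(\delta_0x,0)$ for each $x\in\Theta\setminus\{d\}$. So $c$ denotes the unit of $W$. Hence $A/c$ has the value of $A$, and $c/A$ has the value $A^\perp$.

### 3.2 Tracks as Types

**Definition 9.** A *cell* is a word over $\Theta\setminus\{d\}$. A *track* is a finite, possibly empty, list of cells. For a cell $u=x_1\dots x_r$ put
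$$\Pi_u=p/p,\ p/x_1,\ x_1/p,\ \dots,\ p/x_r,\ x_r/p,\ t,\qquad \gamma_u=c/\Pi_u,\qquad \tau_u=c/\gamma_u.$$
For a track $\mathbf u=(u_0,\dots,u_{n-1})$ put
$$T(\mathbf u)=c/(\gamma_{u_{n-1}},\dots,\gamma_{u_0}).$$
Let $\lceil\mathbf u\rceil$ be the element $(f,n)$ of $W$ with $f(i)=u_i$ for $0\le i<n$ and $f(i)=1$ otherwise.

The empty track has the type $c$, and the track with the single cell $u$ has the type $\tau_u$. In $W$ we have $\lceil\mathbf u\rceil\lceil\mathbf v\rceil=\lceil\mathbf{uv}\rceil$.

Under a standard valuation, $p/p$ and $p/x$ have the value $(\delta_0\varepsilon,0)$, and $x/p$ has the value $(\delta_0x,0)$. Therefore both $\Pi_u$ and $\tau_u$ have the value $\lceil u\rceil=(\delta_0u,1)$, and $\gamma_u$ has the value $\lceil u\rceil^\perp$.

**Lemma 10.** *The following sequents are derivable in $\mathrm L(/)$:*

1. *$T(\mathbf u)\to T(\mathbf v)$, if the tracks have equal length and $v_i\sqsubseteq u_i$ for all $i$;*
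2. *$T(\mathbf u)/c,\ T(\mathbf v)\to T(\mathbf{uv})$;*
3. *$c/T(\mathbf u),\ T(\mathbf{uv})\to T(\mathbf v)$.*

*Proof.* The sequent $C/p,\ p/x,\ x/p\to C/p$ is derivable for every $C$. Let $v\sqsubseteq u$. In $\Pi_u$, the pairs belonging to deleted letters can thus be absorbed by the nearest retained type on their left, which has the form $C/p$. So $\Pi_u$ splits into consecutive parts deriving the members of $\Pi_v$. This gives $c/\Pi_v,\Pi_u\to c$, that is, $\gamma_v\to\gamma_u$. Statement 1 follows.

For the other two, observe that $T(\mathbf v)=c/\Gamma$ and $T(\mathbf{uv})=T(\mathbf u)/\Gamma$ for the same sequence $\Gamma$. Both $T(\mathbf u)/c,\ c/\Gamma,\ \Gamma\to T(\mathbf u)$ and $c/T(\mathbf u),\ T(\mathbf u)/\Gamma,\ \Gamma\to c$ are derivable. ∎

For a cell $u$ and a variable $P$, consider the two sequents
$$\tau_u/c,\ P\to P/\gamma_u,\qquad\qquad c/\tau_u,\ P/\gamma_u\to P. \tag{5}$$
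Informally, they say that adding $u$ at either end of $P$ gives the same result. Write $u^{[n]}$ for the track consisting of $n$ copies of $u$.

**Lemma 11.**

1. *For each $n\ge0$, substituting $T(u^{[n]})$ for $P$ makes both sequents (5) derivable in $\mathrm L(/)$.*
2. *If both hold under a standard valuation, then $P$ has the value $\lceil u^{[n]}\rceil$ for some $n\ge0$.*

*Proof.* Since $T(u^{[n]})/\gamma_u=T(u^{[n+1]})$, statement 1 follows from parts 2 and 3 of Lemma 10.

For statement 2, let $P=(f,n)$ and $g=\delta_0u$. By (4), $P/\gamma_u=(h,n+1)$, where $h(n)=f(n)/u^\perp$ and $h(i)=f(i)$ for $i\ne n$. The two sequents say that, for all $i$,
$$g(i)\,f(i-1)\le h(i),\qquad g(i)^\perp\,h(i)\le f(i-1). \tag{6}$$
For $i\notin\{0,n\}$ this means $f(i)=f(i-1)$. As $f$ equals $1$ almost everywhere, $f(i)=1$ whenever $i<\min(0,n)$ or $i\ge\max(0,n)$. This settles the case $n=0$.

Let $n>0$. At $i=0$, (6) gives $u\le f(0)$ and $u^\perp f(0)\le1$. By (2), $f(0)=u$. Hence $f(i)=u$ for $0\le i<n$, as required.

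Let $n<0$. At $i=n$, (6) gives $h(n)=f(n-1)=1$. But $h(n)=(u^\perp f(n)^\perp)^\perp$ differs from $1$ by (K1). So this case is impossible. ∎

We introduce two abbreviations, using a fresh variable $P$ each time.

- The *bound* $X\sqsupseteq u$ is the set of sequents (5) together with $X\to P$.
- The *bound* $X\sqsubseteq u$ is the set of sequents (5) together with $P\to X$.

Suppose $X$ is replaced by $T(\mathbf v)$ and every cell of $\mathbf v$ satisfies the indicated subword relation. By Lemmas 10 and 11, the bound becomes derivable for a suitable instance of $P$.

Conversely, suppose $X\sqsupseteq u$ and $X\sqsubseteq u'$ hold under a standard valuation. By Lemma 11, $\lceil u'^{[n]}\rceil\le X\le\lceil u^{[n]}\rceil$, where $n$ is the degree of $X$. By (K2), $X=\lceil\mathbf v\rceil$ for a track with $u\sqsubseteq v_i\sqsubseteq u'$ for all $i$.

### 3.3 Word Systems as Sequents

For $G\subseteq\Omega$, let $\kappa(G)$ be the cell obtained from $a_0a_1\dots a_m$ by inserting $b$ between $a_{x-1}$ and $a_x$ for each $x\in G$. We write $\kappa(x)$ for $\kappa(\{x\})$. For $w=x_1\dots x_n\in\Omega^*$, let $\boldsymbol\kappa(w)$ be the track $(\kappa(x_1),\dots,\kappa(x_n))$.

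**Lemma 12.**

1. *$\kappa(G)\sqsubseteq\kappa(G')$ if and only if $G\subseteq G'$. Every word $u$ with $\kappa(\emptyset)\sqsubseteq u\sqsubseteq\kappa(G')$ has the form $\kappa(G)$.*
2. *$b\sqsubseteq\kappa(G)\sqsubseteq\kappa(\emptyset)\,b\,\kappa(\emptyset)$ if and only if $|G|=1$.*
3. *For $x<y$, $\kappa(G)\sqsubseteq\kappa(\Omega\setminus\{x\})\,\kappa(\Omega\setminus\{y\})$ if and only if $\{x,y\}\not\subseteq G$.*

*Proof.* Statement 1 holds because each $a_i$ occurs exactly once in $\kappa(G')$.

In statement 2, counting the letters $b$ gives $|G|=1$. Conversely, the parts of $\kappa(x)$ before and after $b$ embed into the two copies of $\kappa(\emptyset)$.

In statement 3, if $x\notin G$ or $y\notin G$, then $\kappa(G)$ embeds into one of the two factors. Now let $x,y\in G$, and suppose that $\kappa(G)=uv$ with $u\sqsubseteq\kappa(\Omega\setminus\{x\})$ and $v\sqsubseteq\kappa(\Omega\setminus\{y\})$. The word $u$ cannot contain $a_{x-1}ba_x$, so $a_x$ lies in $v$. Since $x\le y-1$, the word $v$ contains $a_{y-1}ba_y$. This is a contradiction. ∎

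**Definition 13.** Regard the unknowns of a word system as type variables. The *constraints* of the system are the following sequents.

1. For each unknown $X$, the bounds
$$X\sqsupseteq\kappa(\emptyset),\qquad X\sqsubseteq\kappa(D_X),\qquad X\sqsupseteq b,\qquad X\sqsubseteq\kappa(\emptyset)\,b\,\kappa(\emptyset).$$
2. For each condition $Z=I_1\dots I_r$, the sequent $I_1/c,\dots,I_r/c,\ c\to Z$, in which a letter $x$ is read as $\tau_{\kappa(x)}$.
3. For each condition $Y=h(X)$, with a fresh variable $Q$: the sequents $Q\to X$ and $Q\to Y$, the bound $Q\sqsubseteq\kappa(\Omega)$, and the bounds
$$Q\sqsubseteq\kappa(\Omega\setminus\{x\})\,\kappa(\Omega\setminus\{y\})\qquad\text{for all }x\in D_X,\ y\in D_Y\text{ with }y\ne h(x).$$

**Lemma 14 (main lemma).**

1. *If $X\mapsto w_X$ is a solution of the word system, then some substitution with $X\mapsto T(\boldsymbol\kappa(w_X))$ makes all constraints derivable in $\mathrm L(/)$.*
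2. *If all constraints hold under a standard valuation, then there is a solution $X\mapsto w_X$ such that each unknown $X$ has the value $\lceil\boldsymbol\kappa(w_X)\rceil$.*

*Proof.* 1. The bounds of the first group are satisfied by Lemma 12. The sequents of the second group follow by iterating Lemma 10(2).

Consider a condition $Y=h(X)$ with $w_X=x_1\dots x_n$. Replace $Q$ by the type of the track whose cells are $\kappa(\{x_i,h(x_i)\})$. Then $Q\to X$ and $Q\to Y$ are derivable by Lemma 10(1). Since $D_X$ and $D_Y$ are disjoint, no set $\{x_i,h(x_i)\}$ contains a pair $x\in D_X$, $y\in D_Y$ with $y\neq h(x)$. So the bounds on $Q$ are satisfied by Lemma 12.

2. By the first group and Lemma 12, each unknown $X$ has a value $\lceil\boldsymbol\kappa(w_X)\rceil$ with $w_X\in D_X^*$.

A sequent of the second group says that $\lceil\boldsymbol\kappa(w)\rceil\le\lceil\boldsymbol\kappa(w_Z)\rceil$, where $w$ is the value of $I_1\dots I_r$. So the two words have equal length. The cells $\kappa(x)$ are pairwise incomparable, hence $w=w_Z$.

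In the third group, $Q\to X$ and $Q\to Y$ give $|w_X|=|w_Y|$. Let $x$ and $y$ be the letters of these words at some position. The value of $Q$ at that position is a subword of $\kappa(\Omega)$ containing both $\kappa(x)$ and $\kappa(y)$. By Lemma 12(1), it is $\kappa(G)$ with $x,y\in G$. By Lemma 12(3), the remaining bounds force $y=h(x)$. ∎

## 4 Expressive Power of Polymorphic Lambek Grammars

It remains to join the constraints and the input word into one sequent. Fix a word system with an unknown $U$ of domain $\Sigma$. Let $\Gamma_j\to B_j$, for $j=1,\dots,N$, be a list of its constraints in which each is repeated $m+3$ times. This is one more than the length of a cell $\kappa(x)$. Put
$$
\begin{aligned}
E_j&=c/(c/B_j,\ \Gamma_j), &\qquad H&=c/(d,E_1,d,\dots,d,E_N,d,\ U/c),\\
\Xi&=d,\ c/c,\ d,\ \dots,\ d,\ c/c,\ d, & S&=c/(H,\Xi),
\end{aligned}
$$
where $\Xi$ contains $N+1$ copies of $d$. For $x\in\Sigma$ put
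$$\mu_x=\tau_{\kappa(x)}/c,\qquad \lambda_x=c/(c/\mu_x).$$

**Lemma 15 (splitting lemma).** *Let $w=x_1\dots x_k\in\Sigma^+$.*

1. *If a substitution $\sigma$ makes all constraints derivable in $\mathrm L(/)$ and $U\sigma=T(\boldsymbol\kappa(w))$, then $\lambda_{x_1},\dots,\lambda_{x_k}\to S\sigma$ is derivable in $\mathrm L(/)$.*
2. *If $\lambda_{x_1},\dots,\lambda_{x_k}\to S$ holds under a standard valuation, then all constraints hold under it, and $U$ has the value $\lceil\boldsymbol\kappa(w)\rceil$.*

*Proof.* 1. We omit $\sigma$ from the notation. We have to derive $\lambda_{x_1},\dots,\lambda_{x_k},H,\Xi\to c$. For nonempty $\Gamma$, the sequent $\lambda_x,\Gamma\to c$ follows from $\Gamma,\mu_x\to c$. Using this $k$ times, we reduce the task to
$$H,\ \Xi,\ \mu_{x_1},\dots,\mu_{x_k}\to c.$$
The arguments of $H$ are now derived from consecutive parts of the antecedent. Each $d$ is derived from $d$. From $\Gamma_j\to B_j$ we obtain $c/c,\ c/B_j,\ \Gamma_j\to c$, hence $c/c\to E_j$. Finally, $\mu_{x_1},\dots,\mu_{x_k}\to U/c$ follows from Lemma 10(2).

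2. The antecedent has the value $\Lambda=\lceil\boldsymbol\kappa(w)\rceil$. By (2), $\Lambda\le S$ is equivalent to $\Xi\Lambda\le H^\perp$, that is, to
$$\Xi\,\Lambda\ \le\ d\,E_1\,d\cdots d\,E_N\,d\,U. \tag{7}$$
The left-hand side has degree $k$. It carries the word $d^{N+1}$ at position $-1$, the cells $\kappa(x_1),\dots,\kappa(x_k)$ at positions $0,\dots,k-1$, and $1$ elsewhere.

At any position, the right-hand side is a product in $K$ with one factor from each displayed type. By (K2) this product is not negated, so by (K1) no factor is. Read $1$ as the empty word for the moment. By (K2) again, at every position the concatenation of the factors is a subword of the left-hand word.

The copy of $d$ following $E_j$ contributes the letter $d$ at position $s_j-1$, where $s_j$ is the sum of the degrees of $E_1,\dots,E_j$. On the left, this letter occurs only at position $-1$. Hence all $s_j$ vanish. So each $E_j$ has degree $0$, and $U$ has degree $k$.

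At position $-1$, the displayed copies of $d$ use up the whole left-hand word, so $E_j$ contributes no letter there. At any other position, the left-hand word has at most $m+2$ letters, while the contribution of $E_j$ is repeated at least $m+3$ times. So $E_j$ contributes no letter there either. Thus $E_j$ takes only the values $1$ and $\varepsilon$, which gives $1\le E_j$. By (2), this means $B_j^\perp\Gamma_j\le1$, that is, $\Gamma_j\le B_j$. All constraints therefore hold.

By Lemma 14(2), $U=\lceil\boldsymbol\kappa(w')\rceil$ for some word $w'$, which has length $k$. By (7), each cell of $\boldsymbol\kappa(w')$ is a subword of the corresponding cell of $\boldsymbol\kappa(w)$. Hence $w'=w$. ∎

**Theorem 16.** *Let $\mathcal C$ be a multiplicative calculus. A language $\mathcal L\subseteq\Sigma^+$ is generated by a polymorphic $\mathcal C$ grammar if and only if it is recursively enumerable. The grammar can be chosen independently of $\mathcal C$, using only $/$ and assigning a single variable-free type to each letter.*

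*Proof.* A generated language is recursively enumerable, since one can enumerate substitutions and derivations.

Conversely, take the word system for $\mathcal L$ from Proposition 2. Consider the grammar with the distinguished type $S$ and the assignments $x\triangleright\lambda_x$.

Let $w=x_1\dots x_k\in\mathcal L$. The system has a solution with $U=w$. By Lemmas 14(1) and 15(1), the sequent $\lambda_{x_1},\dots,\lambda_{x_k}\to S\sigma$ is derivable in $\mathrm L(/)$ for some $\sigma$, and hence in $\mathcal C$.

Now let this sequent be derivable in $\mathcal C$ for an arbitrary $\sigma$. It holds under any standard valuation $v$. Let $v'$ agree with $v$ on constants and send each variable $X$ to the value of $X\sigma$ under $v$. Then $v'$ is standard, and $\lambda_{x_1},\dots,\lambda_{x_k}\to S$ holds under $v'$. By Lemmas 15(2) and 14(2), the system has a solution with $U=w$. Thus $w\in\mathcal L$. ∎

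In this grammar the variables occur in the distinguished type. They can be moved into the lexicon at the cost of one extra letter.

**Corollary 17.** *For each recursively enumerable $\mathcal L\subseteq\Sigma^+$ there is a polymorphic $\mathcal C$ grammar over $\Sigma\cup\{\S\}$ such that, for $w\in\Sigma^+$, it generates $\S w$ if and only if $w\in\mathcal L$. Its distinguished type is a constant, and only the type of $\S$ contains variables.*

*Proof.* Add $\S\triangleright c/S$ and take $c$ as the distinguished type. If $\Gamma\to S\sigma$ is derivable, then so is $c/S\sigma,\Gamma\to c$. Conversely, by (2), the latter sequent holds under a standard valuation exactly when the former does. This is all that the last step of the proof of Theorem 16 uses. ∎

A rule with parameters has finitely many sequents as premises and one as its conclusion. It is *admissible* if every substitution that makes the premises derivable also makes the conclusion derivable. Admissible rules of $\mathrm L$ with premises of a restricted form were studied by Safiullin [20].

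**Corollary 18.** *For every multiplicative calculus, the substitution problem is $\Sigma^0_1$-complete, and admissibility of rules with parameters is $\Pi^0_1$-complete.*

*Proof.* The upper bounds follow from decidability of the calculus. Apply Theorem 16 to a $\Sigma^0_1$-complete language $\mathcal L$. The sequent $\lambda_{x_1},\dots,\lambda_{x_k}\to S$ has a derivable instance exactly when $x_1\dots x_k\in\mathcal L$. Take it as the premise of a rule with the underivable, variable-free conclusion $p\to t$. This rule is admissible exactly when $x_1\dots x_k\notin\mathcal L$. ∎

## 5 Conclusion

Type variables take Lambek grammars from the context-free languages to all recursively enumerable ones, even with one division and quantifier-free instances. A parsing algorithm for polymorphic Lambek grammars must therefore restrict the type schemes or their instances, as is done in [5].

Our proof leaves three questions unanswered. The first is whether the substitution problem is decidable for the commutative Lambek calculus; the model $W$ is not commutative. The second is whether admissibility in $\mathrm L$ is decidable without parameters; we rely on the constants being fixed by substitutions. The third is how few variables suffice for undecidability, and what happens when only particular schemes, such as the coordination type, are allowed.

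## A Proofs

### A.1 Proof of Proposition 2

Take a deterministic Turing machine with a one-way infinite tape that accepts $\mathcal L$. Encode a configuration by a row over a finite alphabet $\Phi$. The row starts with a separator $\#$, and the state is written into the scanned square. As usual, each symbol of the next row is a function $F\colon\Phi^3\to\Phi$ of three adjacent symbols of the current row. We arrange the following.

- $F(x,\#,y)=\#$, and the head disappears if it moves onto $\#$.
- A letter of $\Sigma$ directly after $\#$ is read as being scanned in the initial state. The machine replaces it by a marked copy at its first step and never writes a letter of $\Sigma$ there again.
- A special symbol $\mathsf{acc}$ is produced exactly when the machine accepts.

Let $\square$ be the blank. For $w\in\Sigma^+$ and $j\ge0$, let $n=|w|+j+1$. Write the rows one after another as the sequence given by
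$$y_{-1}=\#,\qquad y_0\dots y_{n-1}=\#w\square^j,\qquad y_{n+i}=F(y_{i-1},y_i,y_{i+1})\quad(i\ge0). \tag{8}$$
Then $w\in\mathcal L$ if and only if this sequence contains $\mathsf{acc}$ for some $j$.

Let $\Omega$ be the disjoint union of $\Phi^3$ and $\Phi$, numbered so that the triples come first. The unknowns $U$, $J$ and $V$ have the domains $\Sigma$, $\{\square\}$ and $\Phi^3$ respectively. All other unknowns have the domain $\Phi$. With $\pi_1,\pi_2,\pi_3$ denoting the projections, the conditions are
$$
\begin{gathered}
V_1=\pi_1(V),\qquad V_2=\pi_2(V),\qquad V_3=\pi_3(V),\qquad O=F(V),\\
Y=\#UJO,\qquad Y=R\,\mathsf{acc},\qquad Y'=\#Y,\\
Y'=V_1R_1,\qquad Y=V_2R_2,\qquad Y=\#V_3R_3 .
\end{gathered}
$$

Consider a solution with $U=w\in\Sigma^+$. Write $Y=y_0y_1\dots$ and put $y_{-1}=\#$. The last line says that the letter of $V$ at position $i$ is $(y_{i-1},y_i,y_{i+1})$. The conditions $O=F(V)$ and $Y=\#UJO$ then say that $Y$ is a prefix of the sequence (8) with $j=|J|$. This prefix ends with $\mathsf{acc}$, so $w\in\mathcal L$.

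Conversely, let $y_{n+k}=\mathsf{acc}$ in (8), where $k\ge0$. Put $U=w$, $J=\square^j$ and $Y=y_0\dots y_{n+k}$. Let $V$ consist of the triples $(y_{i-1},y_i,y_{i+1})$ for $0\le i\le k$. The conditions determine values for the remaining unknowns, and these form a solution. ∎

### A.2 Proof of Proposition 8

The relation on $K$ is a partial order with greatest element $\varepsilon$ and least element $\varepsilon^\perp$, and the involution reverses it. The word $\varepsilon$ is neutral on $K\setminus\{1\}$. Since $\varepsilon/u=u\backslash\varepsilon=\varepsilon$, the element $\varepsilon^\perp$ is absorbing.

*Associativity.* It suffices to consider three factors different from $1$. If none is negated, the claim is clear. If at least two are negated, both bracketings give $\varepsilon^\perp$. If exactly one is negated, associativity amounts to the identities
$$(v/u')/u=v/(uu'),\qquad u'\backslash(u\backslash v)=(uu')\backslash v,\qquad u'\backslash(v/u)=(u'\backslash v)/u,$$
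all of which follow from (3).

*Law (1) in $K$.* We show that the condition $xy\le z^\perp$ is invariant under cyclic shifts of $(x,y,z)$. First let $x,y,z\neq1$.

- If none of them is negated, the condition is false, since a word is never below a negated word.
- If at least two are negated, it is true. Indeed, either $xy=\varepsilon^\perp$, or $xy$ is negated and $z^\perp$ is a word.
- Otherwise the triple is a cyclic shift of $(u,u',v^\perp)$ for some words $u,u',v$. The three shifts give the conditions $uu'\le v$, $(v/u')^\perp\le u^\perp$ and $(u\backslash v)^\perp\le u'^\perp$. These are equivalent by (3).

Next consider the shifts of $(1,y,z)$ with $y,z\ne1$. They give $y\le z^\perp$, $yz\le1$ and $z\le y^\perp$. The first and the last are equivalent. By (K1), $yz\le1$ means $yz\le\varepsilon^\perp$. By the previous case, this is equivalent to $\varepsilon y\le z^\perp$, that is, to $y\le z^\perp$.

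Finally, the shifts of $(1,1,z)$ give $1\le z^\perp$ and $z\le1$, which are equivalent.

*The monoid $W$.* Being a wreath product, $W$ is a monoid. The map $\perp$ is an order-reversing involution fixing its unit. The inequality $(f,n)(g,k)\le(h,l)^\perp$ means that $n+k+l=0$ and
$$f(i)\,g(i-n)\le h(i+l)^\perp\quad\text{for all }i.$$
Apply (1) in $K$ and put $j=i-n$, so that $i+l=j-k$. The condition becomes $g(j)\,h(j-k)\le f(j+n)^\perp$ for all $j$. Together with $n+k+l=0$, this says $(g,k)(h,l)\le(f,n)^\perp$. ∎
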